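\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\Ec}{\mathcal E_{coh}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Global solutions of a phase-field model of thrombus biomechanics]{A phase-field model of thrombus biomechanics in blood vessels:\\ global well-posedness for large data and stability\\ in dimensions two and three}
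\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a diffuse interface model for a viscoelastic thrombus in a blood flow. It couples the Navier--Stokes equations with a transport equation for the deformation and a Cahn--Hilliard equation with Flory--Huggins potential. The domain is any smooth bounded domain in dimension two or three, with no-slip walls. We prove that initial velocities and phase fields of arbitrary size generate a unique global strong solution, converging to an equilibrium, provided that the elastic modulus is large and its variation is small compared with its square root. The key point is that elasticity cancels vortex stretching up to a term produced by the walls, which is controlled by the hidden boundary regularity of shear waves. For an arbitrary modulus, possibly vanishing in pure blood, we prove that a stationary thrombus is nonlinearly stable if and only if it locally minimizes the cohesive energy.
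\end{abstract}

\maketitle

\section{Introduction}

A thrombus is an aggregate of platelets held together by a fibrin network. It is porous and it deforms elastically. Whether it withstands the surrounding flow or sheds emboli depends on its stiffness, which grows considerably as the clot matures. In the phase-field description of \cite{Xu,Zheng}, blood and clot form an incompressible mixture in a bounded domain $\Omega\subset\R^d$, $d=2,3$. The mixture has velocity $u$ and composition $\phi\in[-1,1]$, where $\phi=1$ is pure blood and $\phi=-1$ is pure thrombus. Let $\psi(x,t)$ be the position, in the stress-free configuration, of the particle located at $x$ at time $t$, and let $\eta=x-\psi$ be its displacement. We set
\[
F=(I-\nabla\eta)^{-1},\qquad S=FF^T-I,\qquad G=\tfrac12\tr S .
\]
The deformation gradient $F$ has determinant one, so that $G\ge0$. The total energy has a kinetic, a cohesive and an elastic part,
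\[
\mathcal E=\frac12\int_\Omega|u|^2dx+\Ec(\phi)+\int_\Omega\lambda(\phi)G\,dx,\qquad
\Ec(\phi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\Psi(\phi)\Big)dx .
\]
Here $\lambda$ is the elastic modulus and $\Psi$ is the Flory--Huggins potential
\begin{equation}\label{FH}
\Psi(s)=\Psi_0(s)-\frac{\theta_0}{2}s^2,\qquad \Psi_0(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad\theta>0 .
\end{equation}
The evolution is governed by
\begin{equation}\label{syst}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\pi-\dv(\nu(\phi)Du)+\beta(\phi)u=\dv(\lambda(\phi)S)-\dv(\nabla\phi\otimes\nabla\phi),\\
\dv u=0,\\
\partial_t\eta+u\cdot\nabla\eta=u,\\
\partial_t\phi+u\cdot\nabla\phi=\Delta\mu,\\
\mu=-\Delta\phi+\Psi'(\phi)+\lambda'(\phi)G,
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, with
\begin{equation}\label{IBC}
u=0,\quad \partial_n\phi=\partial_n\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad (u,\eta,\phi)(0)=(u_0,\eta_0,\phi_0)\quad\text{in }\Omega .
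\end{equation}
In \eqref{syst}, $Du$ is the symmetric gradient and $\nu$ is the viscosity. The friction coefficient is $\beta(s)=\nu(s)(1-s)/(2k(s))$, where $k$ is the permeability.

The published theory of this model is local in time. Kim, Tawri and Temam \cite{KTT} constructed local strong solutions for a polynomial potential. Grasselli and Poiatti \cite{GP}, whose work is our starting point, did so for the potential \eqref{FH} in two dimensions, with nearly equal viscosities. Global results for related two-phase models rely on a regularization of the equation for the deformation (see, e.g., \cite{ACGR,LT}), which \eqref{syst} does not have.

If $\phi$ is constant and $\beta=0$, then \eqref{syst} is the system of incompressible Hookean viscoelasticity. Small data give global strong solutions, in the whole space and in bounded domains \cite{LLZ,LeiLZ,LZ}. In the whole space, the smallness of the velocity has recently been reduced to the energy norm \cite{WXYY}. The closest result to ours is due to Jiang and Jiang \cite{JJ}. They proved that, in a \emph{periodic box}, the velocity may be large if the elastic modulus is large. This is an elastic counterpart of the regularization of the Navier--Stokes equations by fast rotation \cite{BMN}. We know of no such result in a general bounded domain with no-slip walls, even for a single phase.

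Here we prove two global theorems for \eqref{syst}--\eqref{IBC}. Both hold for $d=2,3$ and for any ratio of the viscosities. Theorem \ref{main} says that a sufficiently stiff mixture develops no singularity, however large the initial velocity and phase field are, and that it relaxes to an equilibrium. Theorem \ref{stab} puts no restriction on the size or the variation of $\lambda$, and it characterizes the stable stationary thrombi.

Let us describe the mechanism behind Theorem \ref{main}. Put $\kappa=\min\lambda$. In the balance for the $H^1$-norm of $u$, the elastic terms cancel vortex stretching. The only cubic term which does not vanish as $\kappa\to\infty$ is
\begin{equation}\label{cubic}
\frac32\int_\Omega\varpi\,\tr(\nabla u\nabla u)\,dx ,
\end{equation}
where $\nabla\varpi$ is the gradient part of $\Delta u$. The function $\varpi$ is the Stokes pressure of \cite{LLP}. It vanishes in a periodic box. Near a wall it is as large as $\nabla u$, and Sobolev inequalities give for \eqref{cubic} the same supercritical bound as for the three-dimensional Navier--Stokes equations. However, the $L^3(\Omega)$-norm of $\varpi$ is bounded by the $L^2(\partial\Omega)$-norm of the wall shear $\partial_nu$. We show that the time integral of the square of the latter is bounded in terms of the initial energy, uniformly for large $\kappa$. This gains half a derivative over the trace theorem, which is exactly what is needed to apply Gronwall's Lemma to \eqref{cubic}.

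Several tools come from earlier work. The boundary estimate adapts the Rellich multiplier proof of hidden regularity for linear waves \cite{LLT,Lions}. The use of material derivatives and of an effective flux goes back to \cite{Hoff}; see \cite{HL} for viscoelasticity. The Cahn--Hilliard estimate which avoids $\partial_tu$ is due to Abels, Garcke and Giorgini \cite{AGG}, and we extend it to the elastic chemical potential. The \L ojasiewicz--Simon inequality is used as in \cite{AW,Abels,HW}. The equivalence of stability and minimality is known for finite-dimensional analytic gradient flows \cite{AK}.

The paper is organized as follows. Section \ref{s2} fixes the notation and the assumptions, and Section \ref{s3} states the results. Section \ref{s4} collects the auxiliary results. Theorems \ref{main} and \ref{stab} are proved in Sections \ref{s5} and \ref{s6}. The longer auxiliary proofs are given in Section \ref{s7}.

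\section{Notation and basic assumptions}\label{s2}

\subsection{Notation and function spaces}
The domain $\Omega$ is bounded, connected and smooth, with outer normal $n$. We write $(\cdot,\cdot)$ and $\n\cdot$ for the inner product and the norm of $L^2(\Omega)$, $\n\cdot_p$ for the norm of $L^p(\Omega)$, and $L^pX$ for $L^p(0,T;X)$. The closures of the solenoidal test fields in $L^2$ and $H^1$ are $H_\sigma$ and $V_\sigma$. The Leray projector is $P$ and the Stokes operator is $A=-P\Delta$. We set $(\nabla u)_{ij}=\partial_ju_i$, and $\dv$ acts on the rows of a matrix. The mean of $f$ is $\overline f$. If $\overline f=0$, then $\n f_\sharp=\n{\nabla\mathcal Nf}$, where $\mathcal N$ is the inverse of the Neumann operator $-\Delta$. A dot denotes the material derivative, $\dot f=\partial_tf+u\cdot\nabla f$.

We use Korn's inequality $\n{\nabla v}^2\le2\n{Dv}^2$ on $H^1_0$, the embeddings $H^1\subset L^6$ and $W^{1,6}\subset C(\overline\Omega)$, and
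\begin{equation}\label{GN}
\n f_\infty+\n f_{W^{1,3}}\le C\n f_{H^1}^{1/2}\n f_{W^{1,6}}^{1/2}.
\end{equation}

\subsection{Main assumptions}
We assume throughout:
\begin{enumerate}
\item[$(H_1)$] $\Psi=\Psi_0+W$, with $\Psi_0$ as in \eqref{FH} and $W\in C^2([-1,1])$;
\item[$(H_2)$] $\nu\in C^2([-1,1])$ with $0<\nu_*\le\nu\le\nu^*$, and $\beta\ge0$ is Lipschitz on $[-1,1]$;
\item[$(H_3)$] $\lambda\in C^2([-1,1])$ and $\lambda>0$ on $(-1,1)$.
\end{enumerate}
An initial datum is \emph{admissible} if
\begin{gather*}
u_0\in H^2\cap V_\sigma,\qquad \eta_0\in W^{2,6}\cap H^1_0,\qquad\det(I-\nabla\eta_0)=1,\\
\phi_0\in H^2,\qquad\partial_n\phi_0=0,\qquad|\phi_0|<1\ \text{a.e.},\qquad
[\phi_0]:=\n{-\Delta\phi_0+\Psi'(\phi_0)}_{H^1}+(1-|\overline{\phi_0}|)^{-1}<\infty .
\end{gather*}
Thus the initial deformation preserves volume and fixes the wall. These two properties are propagated by \eqref{syst}, and $\overline\phi$ is conserved. A \emph{strong solution} on $[0,T]$ satisfies \eqref{syst}--\eqref{IBC} almost everywhere, for a suitable pressure, and
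\begin{equation}\label{class}
\begin{cases}
u\in L^\infty H^2\cap L^2W^{2,6},\quad \partial_tu\in L^\infty H_\sigma\cap L^2V_\sigma,\quad \eta\in C([0,T];W^{2,6}),\\
\phi\in L^\infty W^{2,6},\quad\partial_t\phi\in L^2H^1,\quad|\phi|<1\text{ a.e.},\quad\Psi'(\phi)\in L^\infty L^6,\quad\mu\in L^\infty H^1\cap L^2H^3 .
\end{cases}
\end{equation}
In particular, $\phi\in C([0,T];C^1(\overline\Omega))$.

A \emph{stationary state} is an admissible $\phi_*$ such that $-\Delta\phi_*+\Psi'(\phi_*)$ is constant. Then $(0,0,\phi_*)$ is an equilibrium of \eqref{syst}. We call $\phi_*$ a \emph{local minimizer} if $\Ec(\phi)\ge\Ec(\phi_*)$ for all $\phi$ in an $H^1$-neighborhood of $\phi_*$ with $|\phi|\le1$ and $\overline\phi=\overline{\phi_*}$.

\begin{remark}
The elastic stress in \eqref{syst} is written as in \cite{KTT}. For $d=2$ we have $FF^T=|\nabla\psi|^2I-\nabla\psi^T\nabla\psi$. Hence $\dv(\lambda S)$ differs by a gradient from the force $-\dv(\lambda\nabla\psi^T\nabla\psi)$ of \cite{GP}. The chemical potential of \cite{GP} contains the extra term $\lambda'(\phi)$. It is constant if $\lambda$ is affine, and in general it can be included in $W'$.
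\end{remark}

\section{Main results}\label{s3}

\begin{theorem}[Global well-posedness for large data]\label{main}
Let $d=2,3$. For every $R\ge1$ there are $\varepsilon_0,C>0$, depending only on $R,\Omega,\Psi,\nu,\beta$, with the following property. Suppose that $\kappa:=\min_{[-1,1]}\lambda$ is positive and
\begin{equation}\label{stiff}
\varepsilon:=\kappa^{-1/4}+\kappa^{-1/2}\n{\lambda'}_{C^1([-1,1])}\le\varepsilon_0 .
\end{equation}
Then every admissible datum with
\begin{equation}\label{data}
\n{\nabla u_0}+\kappa^{1/2}\n{\eta_0}_{H^2}+\kappa^{-1/2}\n{u_0}_{H^2}+\n{\eta_0}_{W^{2,6}}+[\phi_0]\le R
\end{equation}
generates a unique global strong solution. It satisfies $\n{F(t)-I}_\infty\le C\kappa^{-1/4}$ for all $t\geq0$, and
\[
\sup_{t\ge0}\big(\n{\nabla u}^2+\kappa\n\eta_{H^2}^2+\n\phi_{W^{2,6}}^2+\n\mu_{H^1}^2\big)+\int_0^\infty\big(\n u_{H^2}^2+\kappa\n\eta_{H^2}^2+\n{\partial_t\phi}_{H^1}^2\big)dt\le C .
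\]
If $W$ is real analytic in $(-1,1)$, there is a stationary state $\phi_\infty$ such that
\begin{equation}\label{conv}
\n{\nabla u(t)}+\n{\nabla\eta(t)}_\infty+\n{\phi(t)-\phi_\infty}_{C^1(\overline\Omega)}\to0\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

For instance, fix any admissible $u_0$ and $\phi_0$, take $\eta_0=0$, and let $\lambda=\kappa+\ell$ with any fixed profile $\ell$. The solution is then global for all large $\kappa$. Taking $\phi_0$, $\lambda$ and $\nu$ constant and $\beta=0$, we obtain the analogue for bounded domains of the global existence theorem of \cite{JJ}.

\begin{corollary}
Let $\Omega\subset\R^3$ be a smooth bounded domain and let $\nu>0$. For every $u_0\in H^2\cap V_\sigma$ there is $\kappa_0$ such that, for $\kappa\ge\kappa_0$, the problem
\[
\partial_tu+u\cdot\nabla u+\nabla\pi-\nu\Delta u=\kappa\dv(FF^T),\qquad\dv u=0,\qquad\partial_tF+u\cdot\nabla F=\nabla u\,F,
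\]
with $u|_{\partial\Omega}=0$ and $(u,F)(0)=(u_0,I)$, has a unique global strong solution.
\end{corollary}

We now keep all the coefficients fixed. A stationary state $\phi_*$ is called \emph{stable} if for all $R,\sigma>0$ there is $\delta>0$ with the following property. Every admissible datum such that
\begin{equation}\label{near}
\overline{\phi_0}=\overline{\phi_*},\qquad\n{u_0}_{H^2}+\n{\eta_0}_{W^{2,6}}+[\phi_0]\le R,\qquad\n{u_0}+\n{\nabla\eta_0}+\n{\phi_0-\phi_*}_{H^1}\le\delta
\end{equation}
generates a global strong solution with
\[
\n{\nabla u(t)}+\n{\nabla\eta(t)}_\infty+\n{\phi(t)-\phi_*}_{C^1(\overline\Omega)}\le\sigma\qquad\text{for all }t\ge0 .
\]

\begin{theorem}[Stability of thrombi]\label{stab}
Let $d=2,3$ and let $W$ be real analytic in $(-1,1)$. A stationary state is stable if and only if it is a local minimizer. In that case, for $\delta$ small in terms of $R$, the solutions with data \eqref{near} stay uniformly away from $\pm1$ and satisfy \eqref{conv} for some stationary state $\phi_\infty$.
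\end{theorem}

\begin{remark}
Theorem \ref{stab} covers the modulus $\lambda(s)=\lambda_e(1-s)/2$ of \cite{Zheng,KTT}, which vanishes in pure blood. The state $\phi_*$ need not be isolated or close to a constant. Theorem \ref{main} does not cover this modulus, because of \eqref{stiff}. We make no claim about arbitrary data for a fixed $\lambda$.
\end{remark}

\section{Technical tools}\label{s4}

\noindent\textbf{General agreement.} Constants may always depend on $\Omega,\Psi,\nu,\beta$. They do not depend on $T$ unless this is stated. We often write $\nu,\lambda$ for $\nu(\phi),\lambda(\phi)$. The velocity of a strong solution belongs to $L^1W^{1,\infty}$ and vanishes on $\partial\Omega$. Its flow therefore consists of volume-preserving $C^1$-diffeomorphisms of $\overline\Omega$. This justifies the product rule for material derivatives and the identity $\ddt\int_\Omega f=\int_\Omega\dot f$.

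\subsection{Kinematics}
The matrix $F$ is the adjugate of $I-\nabla\eta$, hence a polynomial in $\nabla\eta$. Expanding $\det(I-\nabla\eta)=1$ and $F=I+\nabla\eta+(\nabla\eta)^2+\dots$, we get
\begin{equation}\label{alg}
S=2D\eta+\mathcal S(\nabla\eta),\qquad\dv\eta=\mathcal D(\nabla\eta),\qquad G=|D\eta|^2+\mathcal G(\nabla\eta).
\end{equation}
Here $\mathcal S$ and $\mathcal D$ are polynomials vanishing to second order at the origin, and $\mathcal G$ vanishes to third order. In particular,
\begin{equation}\label{divS}
\dv S=\Delta\eta+\nabla\mathcal D(\nabla\eta)+\dv\mathcal S(\nabla\eta).
\end{equation}
From $\dot\eta=u$ and $(\partial_jf)^{\displaystyle\cdot}=\partial_j\dot f-\partial_ju\cdot\nabla f$ we obtain
\begin{gather}
\dot F=\nabla uF,\qquad\dot S=2Du+\nabla uS+S\nabla u^T,\qquad\dot G=S:\nabla u,\label{kin1}\\
(\nabla uF)^{\displaystyle\cdot}=\nabla\dot u\,F,\qquad(\dv S)^{\displaystyle\cdot}=\dv(\nabla uFF^T)=\Delta u+\dv(\nabla uS),\label{kin2}\\
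|(\nabla^2\eta)^{\displaystyle\cdot}-\nabla^2u|\le C(|\nabla u||\nabla^2\eta|+|\nabla^2u||\nabla\eta|).\label{kin3}
\end{gather}
In the second identity of \eqref{kin2}, the commutator cancels the term $\dv(FF^T\nabla u^T)$, because $\dv u=0$.

\subsection{The Stokes problem and the Leray projector}
We recall Cattabriga's estimate (see \cite[Ch.~I, \S2]{Temam}). If $w\in H_0^1$ solves $-\Delta w+\nabla q=f$, $\dv w=g$, then
\begin{equation}\label{cat}
\n w_{W^{2,p}}\le C(\n f_p+\n g_{W^{1,p}}),\qquad p=2,6 .
\end{equation}
Let $\phi\in W^{2,6}$ and let $u\in V_\sigma$ solve $-\dv(\nu(\phi)Du)+\nabla q=f$. Apply \eqref{cat} to $w=\nu(\phi)u$, first with $p=2$ and then with $p=6$. This gives
\begin{equation}\label{catnu}
\n u_{W^{2,p}}\le C\n f_p,\qquad p=2,6,
\end{equation}
where $C$ depends on $\n\phi_{W^{2,6}}$.

For $u\in H^2\cap V_\sigma$, the Stokes pressure $\varpi\in H^1$ is defined by $\Delta u=-Au+\nabla\varpi$ and $\overline\varpi=0$.

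\begin{lemma}\label{press}
We have $\n\varpi_3\le C\n{\partial_nu}_{L^2(\partial\Omega)}$.
\end{lemma}

\begin{proof}
Let $g$ be smooth with $\overline g=0$, and solve $\Delta\chi=g$, $\partial_n\chi=0$. Since $(\nabla u,\nabla^2\chi)=-(u,\nabla\Delta\chi)=0$,
\[
(\varpi,g)=-(\nabla\varpi,\nabla\chi)=-(\Delta u,\nabla\chi)=-\int_{\partial\Omega}\partial_nu\cdot\nabla\chi .
\]
For $d\le3$ the trace operator maps $W^{1,3/2}(\Omega)$ into $L^2(\partial\Omega)$. Hence $\n{\nabla\chi}_{L^2(\partial\Omega)}\le C\n g_{3/2}$, and the claim follows by duality.
\end{proof}

\begin{lemma}\label{leray}
Let $u$ be as in \eqref{class}, $Z\in L^\infty L^6$ and $\dot Z\in L^2L^2$. Write $Z=z+\nabla r$, with $z=PZ$ and $\overline r=0$. Then $\dot z\in L^2L^2$, $\dot r\in L^2H^1$, $\dot r$ has zero mean, and
\[
\dot z=P(\dot Z+\nabla u^T\nabla r)+(I-P)(z\cdot\nabla u),\qquad\nabla\dot r=(I-P)(\dot Z+\nabla u^T\nabla r-z\cdot\nabla u).
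\]
\end{lemma}

\subsection{The Cahn--Hilliard equation and local solutions}
We measure the phase field by
\[
\cK(T)=\n\phi_{L^\infty W^{2,6}}^2+\n\mu_{L^\infty H^1}^2+\n{\partial_t\phi}_{L^2H^1}^2+\n{\nabla\mu}_{L^2H^2}^2 .
\]
In the next lemma $G$ is a given function, and the dot refers to the velocity $v$.

\begin{lemma}\label{CH}
Let $v\in L^\infty(H^2\cap V_\sigma)$, $G\in L^\infty W^{1,6}$ with $\partial_tG\in L^\infty L^2$, and $\ell\in C^2([-1,1])$. Let $\phi_0$ be admissible and assume that
\begin{equation}\label{CHhyp}
[\phi_0]+\n{\nabla v}_{L^2L^2}+\n\ell_{C^2}\big(\n G_{L^\infty L^\infty}+\n{\nabla G(0)}+\n{\partial_tG}_{L^1L^1}+\n{\dot G}_{L^2L^{6/5}}\big)\le N .
\end{equation}
Then the problem
\[
\dot\phi=\Delta\mu,\qquad\mu=-\Delta\phi+\Psi'(\phi)+\ell'(\phi)G,\qquad\partial_n\phi=\partial_n\mu=0,\qquad\phi(0)=\phi_0
\]
has a unique solution with the regularity in \eqref{class}. Moreover, $\cK(T)\le C(N)$, independently of $T$.
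\end{lemma}

The local theory is only an auxiliary step. We include it because \cite{GP,KTT} do not cover our assumptions.

\begin{proposition}\label{local}
Every admissible datum generates a unique maximal strong solution on some interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\n u_{H^2}+\n\eta_{W^{2,6}}+\n\mu_{H^1}$ is not essentially bounded on $[0,T_{\max})$.
\end{proposition}

Lemmas \ref{leray} and \ref{CH} and Proposition \ref{local} are proved in Section \ref{s7}.

We finally recall three known facts from \cite[Sections 4 and 6]{AW} (see also \cite{Abels}).
\begin{enumerate}
\item[(a)] Consider the convex functional $\frac12\n{\nabla\phi}^2+\int_\Omega\Psi_0(\phi)$ on the $L^2$-functions with a given mean in $(-1,1)$. A point in the domain of its subdifferential satisfies $\phi\in H^2$, $\partial_n\phi=0$ and $\Psi_0'(\phi)\in L^2$. The subdifferential at such a point is $-\Delta\phi+\Psi_0'(\phi)$, up to a constant.
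\item[(b)] Every stationary state satisfies $\n{\phi_*}_\infty<1$.
\item[(c)] (\L ojasiewicz--Simon inequality.) Let $W$ be real analytic in $(-1,1)$ and let $\phi_*$ be a stationary state. There are $b,C>0$ and $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{LS}
|\Ec(\phi)-\Ec(\phi_*)|^{1-\vartheta}\le C\n{f-\overline f},\qquad f=-\Delta\phi+\Psi'(\phi),
\end{equation}
whenever $\phi\in H^2$, $\partial_n\phi=0$, $\overline\phi=\overline{\phi_*}$ and $\n{\phi-\phi_*}_{C^1}\le b$.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{s5}

The proof has five parts. After the energy identity, we bound the higher norms in terms of the $H^1$-norm of the velocity. We then estimate this norm uniformly in $\kappa$, which is the main step, and deduce global existence. The last part concerns the long-time behavior. Subsections \ref{ss1}, \ref{ss2} and \ref{ss5} do not use \eqref{stiff}, and they will also serve for Theorem \ref{stab}.

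\subsection{Energy estimate}\label{ss1}
Let $\kappa>0$ be a constant and put $\ell=\lambda-\kappa$. By \eqref{syst}$_5$ we can redefine the pressure and write the momentum equation as
\begin{equation}\label{mom}
\dot u+\nabla\pi-\dv(\nu Du)=\dv(\lambda S)+h_0,\qquad h_0=-\phi\nabla\mu-G\nabla\ell(\phi)-\beta u .
\end{equation}
Test \eqref{mom} with $u$ and \eqref{syst}$_4$ with $\mu$, and use $\dot G=S:\nabla u$. We get
\begin{equation}\label{energy}
\ddt\mathcal E+\int_\Omega\big(\nu|Du|^2+\beta|u|^2+|\nabla\mu|^2\big)dx=0 .
\end{equation}

\subsection{Higher-order estimates}\label{ss2}
Define
\begin{align*}
\cX(T)&=\sup_{[0,T]}\big(\n{\nabla u}^2+\kappa\n\eta_{H^2}^2\big)+\int_0^T\big(\n u_{H^2}^2+\kappa\n\eta_{H^2}^2\big)dt,\\
\cY(T)&=\frac1\kappa\big(\n u_{L^\infty H^2}^2+\n{\partial_tu}_{L^2H^1}^2+\n u_{L^2W^{2,6}}^2\big)+\n\eta_{L^\infty W^{2,6}}^2+\kappa\n\eta_{L^2W^{2,6}}^2 .
\end{align*}

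\begin{lemma}\label{high}
For every $L\ge1$ there is $\delta_L\in(0,1)$ with the following property. Consider a strong solution on $[0,T]$ such that
\begin{equation}\label{hypL}
\lambda(\phi)\ge\kappa\ge\frac1L,\qquad\n\ell_{C^2}\le L\sqrt\kappa,\qquad\kappa^{-1/2}\n{u_0}_{H^2}+\n{\eta_0}_{W^{2,6}}\le L,\qquad\cK(T)\le L,
\end{equation}
and, for some $M$,
\begin{equation}\label{hypM}
\cX(T)\le M,\qquad\n{\nabla\eta}_{L^\infty L^\infty}\le\delta_L,\qquad\n{\nabla u}_{L^2L^\infty}^2\le\kappa .
\end{equation}
Then $\cY(T)\le C(L,M)$, independently of $\kappa$ and $T$.
\end{lemma}

\begin{proof}
We write $C_L$ for constants depending only on $L$, and $C$ for constants depending on $L$ and $M$. Note that $\n{\lambda(\phi)}_{W^{2,6}}\le C_L\kappa$.

\emph{The time derivative of the velocity.} By \eqref{catnu} and \eqref{GN},
\[
\n u_{H^2}\le C\big(\n{\partial_tu}+\n{\nabla u}^{3/2}\n u_{H^2}^{1/2}+\kappa\n\eta_{H^2}+1\big).
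\]
Hence
\begin{equation}\label{H2}
\n u_{H^2}\le C(\n{\partial_tu}+\sqrt\kappa).
\end{equation}
In the weak form of \eqref{syst}$_1$, all the terms other than $\partial_tu$ belong to $H^1(0,T;V_\sigma')$. We may therefore differentiate in time and test with $\partial_tu$. By \eqref{kin1},
\[
\ddt\Big(\frac12\n{\partial_tu}^2+\kappa\n{Du}^2\Big)+\nu_*\n{D\partial_tu}^2\le-(\Sigma,\nabla\partial_tu)-(u\,\partial_t\beta,\partial_tu),
\]
where
\[
\Sigma=(\partial_t\nu+2\ell)Du+S\,\partial_t\lambda+\lambda(\nabla uS+S\nabla u^T-u\cdot\nabla S)-\partial_t(\nabla\phi\otimes\nabla\phi+u\otimes u).
\]
The term multiplied by $\lambda$ has $L^2$-norm at most $C\kappa\n u_{H^2}\n\eta_{H^2}\le C\sqrt\kappa\n u_{H^2}$. We also have
\[
\n{\partial_t\nu\,Du}\le C\n{\partial_t\phi}_6\n u_{H^2},\qquad\n{S\partial_t\lambda}\le C\sqrt\kappa\n S_3\n{\partial_t\phi}_6\le C\n{\partial_t\phi}_6 .
\]
Estimating the other terms directly and using \eqref{H2}, we obtain
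\[
\n\Sigma+\n{u\,\partial_t\beta}\le C(\n u_{H^2}+\n{\partial_t\phi}_{H^1})(\n{\partial_tu}+\sqrt\kappa).
\]
The first factor on the right is bounded in $L^2(0,T)$. The equation at $t=0$ gives $\n{\partial_tu(0)}\le C\sqrt\kappa$. Gronwall's Lemma and \eqref{H2} now yield
\begin{equation}\label{ut}
\n u_{L^\infty H^2}+\n{\partial_tu}_{L^2H^1}\le C\sqrt\kappa .
\end{equation}

\emph{The effective flux.} Set $w=\frac12\nu u+\lambda\eta\in H_0^1$ and $y=\n{\nabla^2\eta}_6$. By \eqref{divS},
\begin{multline*}
|\dv(\nu Du)+\dv(\lambda S)-\Delta w|\\ \le C_L\big(|\nabla\nu||\nabla u|+|\nabla^2\nu||u|+|\nabla\lambda||\nabla\eta|+|\nabla^2\lambda||\eta|+\kappa|\nabla\eta||\nabla^2\eta|\big).
\end{multline*}
Moreover, $\dv w=\frac12u\cdot\nabla\nu+\eta\cdot\nabla\lambda+\lambda\mathcal D(\nabla\eta)$. Thus \eqref{mom} and \eqref{cat} give $\n w_{W^{2,6}}\le C_L(\omega+\delta_L\kappa y)$, where
\[
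\omega=\n{\nabla\partial_tu}+(1+\n u_{H^2})\n u_{H^2}+\kappa\n\eta_{H^2}+\n{\nabla\mu}_6 .
\]
By \eqref{ut}, $\int_0^T\omega^2dt\le C\kappa$. Since $u=2(w-\lambda\eta)/\nu$, we have
\begin{equation}\label{flux}
\Big\Vert\nabla^2u+\frac{2\lambda}\nu\nabla^2\eta\Big\Vert_6\le C_L(\omega+\delta_L\kappa y).
\end{equation}
Multiply the equation for $(\nabla^2\eta)^{\displaystyle\cdot}$ by $|\nabla^2\eta|^4\nabla^2\eta$ and integrate. By \eqref{kin3} and \eqref{flux},
\[
y'+\frac{2\kappa}{\nu^*}y\le C_L\big(\omega+\delta_L\kappa y+\n{\nabla u}_\infty y\big).
\]
Choose $\delta_L$ so that $C_L\delta_L\le1/\nu^*$. Then
\[
(y^2)'+\frac\kappa{\nu^*}y^2\le\frac{C_L}\kappa\big(\omega^2+\n{\nabla u}_\infty^2y^2\big).
\]
The last condition in \eqref{hypM} and Gronwall's Lemma give $\sup y^2+\kappa\int_0^Ty^2dt\le C$. Finally, \eqref{flux} gives $\n u_{L^2W^{2,6}}^2\le C\kappa$.
\end{proof}

\subsection{Estimates independent of $\kappa$}\label{ss3}
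We now assume \eqref{stiff} and \eqref{data}, with $\kappa=\min\lambda$. Then $\n\ell_{C^2}\le C\varepsilon\sqrt\kappa$. Let $M>R^2$ be a constant to be fixed, and let $T<T_{\max}$ be such that
\begin{equation}\label{boot}
\cX(T)\le M,\qquad\n{\nabla\eta}_{L^\infty L^\infty}^2\le(\varepsilon\kappa)^{-1/2},\qquad\n{\nabla u}_{L^2L^\infty}^2\le\kappa .
\end{equation}
Note that $(\varepsilon\kappa)^{-1/2}\le\varepsilon^{3/2}$. In this subsection and the next, $C$ may depend on $R$ but \emph{not on $M$}. We write $a\lesssim b$ if $a\le C(R,M)b$, and $o(1)$ for any quantity whose modulus is $\lesssim\sqrt\varepsilon$. We take $\varepsilon_0$ so small, in terms of $R$ and $M$, that the finitely many quantities $o(1)$ below are at most $1$.

Since $\lambda G\ge0$ and $\mathcal E(0)\le C$, the identity \eqref{energy} gives
\begin{equation}\label{diss}
\int_0^T\big(\n{\nabla u}^2+\n{\nabla\mu}^2\big)dt\le C .
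\end{equation}
By \eqref{alg} and \eqref{kin1}, $\n G_\infty\le C(\varepsilon\kappa)^{-1/2}$, $\n{\nabla G}\le C\n\eta_{H^2}$ and
\[
\n{\partial_tG}_1+\n{\dot G}_{6/5}\le C\n\eta_{H^2}\n{\nabla u}.
\]
Hence the last term on the left of \eqref{CHhyp} is $o(1)$, and Lemma \ref{CH} gives $\cK(T)\le C$. Thus \eqref{hypL} holds with $L=L(R)$, and \eqref{hypM} holds if $\varepsilon_0$ is small. Lemma \ref{high} gives $\cY(T)\lesssim1$. Using \eqref{GN} and $\n{\nabla(u\cdot\nabla u)}\le C\n u_{H^2}^2$, we deduce
\begin{equation}\label{loss}
\n u_{L^\infty H^2}+\n{\nabla\dot u}_{L^2L^2}\lesssim\kappa^{1/2},\qquad\n{\nabla u}_{L^2L^\infty}\lesssim\kappa^{1/4},\qquad\n{\nabla\eta}_{L^\infty L^\infty}+\n{\nabla^2\eta}_{L^\infty L^3}\lesssim\kappa^{-1/4}.
\end{equation}

\medskip\noindent\textbf{The wave structure.}
Decompose the rescaled elastic force as
\[
\sqrt\kappa\dv S=z+\nabla r,\qquad z=\sqrt\kappa P\dv S,\qquad\overline r=0 .
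\]
By \eqref{divS}, the function $\eta$ solves a Stokes problem with right-hand side $-\kappa^{-1/2}z+\dv\mathcal S(\nabla\eta)$ and divergence $\mathcal D(\nabla\eta)$. Since $\n{\nabla\eta}_\infty$ is small, \eqref{cat} gives
\begin{equation}\label{equiv}
\n z+\n r_{H^1}\le C\sqrt\kappa\n\eta_{H^2}\le C\n z .
\end{equation}
In particular, the norms of $\n z+\n r_{H^1}$ in $L^2(0,T)$ and $L^\infty(0,T)$ are $\lesssim1$.

Let $\rho=\dv(\nabla uS)$. Then $\n\rho\le C(\n S_\infty+\n{\nabla S}_3)\n u_{H^2}$. Apply Lemma \ref{leray} to $Z=\sqrt\kappa\dv S$, for which $\dot Z=\sqrt\kappa(\Delta u+\rho)$ by \eqref{kin2}. By \eqref{loss}, the terms $\nabla u^T\nabla r$ and $z\cdot\nabla u$ are $\lesssim\kappa^{1/4}$ in $L^2L^2$. Therefore
\begin{equation}\label{zdot}
\frac{\dot z}{\sqrt\kappa}=-Au+\rho_1,\qquad\frac{\dot r}{\sqrt\kappa}=\varpi+\rho_2,\qquad\n\rho_{L^2L^2}+\n{\rho_1}_{L^2L^2}+\n{\rho_2}_{L^2H^1}\lesssim\kappa^{-1/4}.
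\end{equation}
On the other hand, applying $P$ to \eqref{mom} we find
\begin{equation}\label{udot}
\dot u=\sqrt\kappa\,z+e,\qquad e=P\big(\dv(\nu Du)+h\big)+(I-P)(u\cdot\nabla u),\qquad h=h_0+\dv(\ell S).
\end{equation}
We have $\n h\le C(\n{\nabla\mu}+\n u+\varepsilon\sqrt\kappa\n\eta_{H^2})$ and $\n{u\cdot\nabla u}\le C\n{\nabla u}\n u_{H^2}$. Hence
\begin{equation}\label{he}
\n h_{L^2L^2}\le C,\qquad\n e_{L^2L^2}\lesssim1 .
\end{equation}

\medskip\noindent\textbf{First estimate: equipartition.}
By \eqref{zdot} and \eqref{udot},
\[
\kappa^{-1/2}\ddt(z,u)=\n z^2-\n{\nabla u}^2+(\rho_1,u)+\kappa^{-1/2}(z,e).
\]
After integration in time, the left-hand side and the last two terms are $o(1)$. By \eqref{diss} and \eqref{udot},
\begin{equation}\label{equi}
\int_0^T\Big(\n z^2+\frac1\kappa\n{\dot u}^2\Big)dt\le C .
\end{equation}

\medskip\noindent\textbf{Second estimate: hidden regularity.}
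Fix a smooth vector field $m$ on $\overline\Omega$ with $m=n$ on $\partial\Omega$, and set $v=m\cdot\nabla u$. Then
\[
\dot v=m\cdot\nabla\dot u+\rho_3,\qquad\rho_3=(u\cdot\nabla m-m\cdot\nabla u)\cdot\nabla u,\qquad\n{\rho_3}\le C\n{\nabla u}_\infty\n{\nabla u}.
\]
Use \eqref{zdot}, and substitute $z=\kappa^{-1/2}(\dot u-e)$ in $(z,m\cdot\nabla\dot u)$. Since $\dot u=0$ on $\partial\Omega$, we get
\[
\kappa^{-1/2}\ddt(z,v)=-(Au,v)-\frac1{2\kappa}\int_\Omega|\dot u|^2\dv m\,dx+(\rho_1,v)-\frac1\kappa(e,m\cdot\nabla\dot u)+\kappa^{-1/2}(z,\rho_3).
\]
By \eqref{loss}, \eqref{zdot} and \eqref{he}, the time integrals of the left-hand side and of the last three terms are $\lesssim\kappa^{-1/4}$. Therefore \eqref{equi} implies
\begin{equation}\label{rell}
-\int_0^T(Au,v)\,dt\le C .
\end{equation}
On $\partial\Omega$ we have $\nabla u=\partial_nu\otimes n$, $v=\partial_nu$ and $v\cdot n=\dv u=0$. In $\Omega$ we have $\dv v=\tr(\nabla m\nabla u)$. Integrating by parts, we find
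\[
-(Au,v)=(\Delta u,v)+(\varpi,\dv v)\ge\frac12\n{\partial_nu}_{L^2(\partial\Omega)}^2-C\n{\nabla u}^2-C\n\varpi\n{\nabla u}.
\]
By Lemma \ref{press}, the right-hand side is at least $\frac14\n{\partial_nu}_{L^2(\partial\Omega)}^2-C\n{\nabla u}^2$. Together with \eqref{diss} and \eqref{rell}, this proves the key bound
\begin{equation}\label{hidden}
\int_0^T\n\varpi_3^2\,dt\le C\int_0^T\n{\partial_nu}_{L^2(\partial\Omega)}^2dt\le C .
\end{equation}

\medskip\noindent\textbf{Third estimate: the $H^1$ balance.}
Put
\[
\mathcal R=\n{\nabla uF}^2+\n z^2,\qquad Q=\tr(\nabla u\nabla u)=\dv(u\cdot\nabla u).
\]
By \eqref{equiv}, $\mathcal R$ is equivalent to $\n{\nabla u}^2+\kappa\n\eta_{H^2}^2$, with constants independent of $M$. By \eqref{kin2} and Lemma \ref{leray},
\[
\frac12\ddt\n{\nabla uF}^2=-(\dot u,\Delta u+\rho),\qquad\frac12\ddt\n z^2=\sqrt\kappa\,(z,\Delta u+\rho)+(z\cdot\nabla u,\nabla r).
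\]
When we add these identities and use \eqref{udot}, the terms of order $\sqrt\kappa$ cancel:
\begin{equation}\label{bal}
\frac12\ddt\mathcal R=-(e,\Delta u)+(z\cdot\nabla u,\nabla r)-(e,\rho).
\end{equation}

Consider the first term on the right. Since $\Delta u=-Au+\nabla\varpi$,
\[
-(e,\Delta u)=(\dv(\nu Du)+h,Au)+(\varpi,Q).
\]
We have $\dv(\nu Du)=\frac12\nu\Delta u+Du\nabla\nu$ and $(\nu\nabla\varpi,Au)=-(\varpi\nabla\nu,Au)$. Hence
\begin{equation}\label{T1}
-(e,\Delta u)\le-\frac{\nu_*}4\n{Au}^2+C\big(\n{\nabla u}^2+\n\varpi^2+\n h^2\big)+(\varpi,Q).
\end{equation}

In the second term of \eqref{bal} we substitute $z=\kappa^{-1/2}(\dot u-e)$ again. Since $\dot Q=2\tr(\nabla\dot u\nabla u)-2\tr((\nabla u)^3)$,
\[
(\dot u\cdot\nabla u,\nabla r)=-\big(r,\tr(\nabla\dot u\nabla u)\big)=-\frac12\ddt(r,Q)+\frac12(\dot r,Q)-\big(r,\tr((\nabla u)^3)\big).
\]
With \eqref{zdot}, this gives
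\begin{multline}\label{T2}
(z\cdot\nabla u,\nabla r)=\frac12(\varpi,Q)+\frac12(\rho_2,Q)\\-\kappa^{-1/2}\Big[\frac12\ddt(r,Q)+\big(r,\tr((\nabla u)^3)\big)+(e\cdot\nabla u,\nabla r)\Big].
\end{multline}
All the terms on the right, except the first, have time integral $o(1)$. Indeed, by \eqref{loss}, \eqref{zdot} and \eqref{he},
\begin{align*}
|(r,Q)|&\le\n r_6\n{\nabla u}^{3/2}\n{\nabla u}_6^{1/2}\lesssim\kappa^{1/4},\\
\int_0^T\big|\big(r,\tr((\nabla u)^3)\big)\big|dt&\le\n r_{L^\infty L^3}\n{\nabla u}_{L^\infty L^2}\n{\nabla u}_{L^2L^6}\n{\nabla u}_{L^2L^\infty}\lesssim\kappa^{1/4},\\
\int_0^T|(e\cdot\nabla u,\nabla r)|\,dt&\le\n e_{L^2L^2}\n{\nabla u}_{L^2L^\infty}\n{\nabla r}_{L^\infty L^2}\lesssim\kappa^{1/4},\\
\int_0^T|(\rho_2,Q)|\,dt&\le\n{\rho_2}_{L^2L^3}\n{\nabla u}_{L^\infty L^2}\n{\nabla u}_{L^2L^6}\lesssim\kappa^{-1/4}.
\end{align*}
The time integral of $|(e,\rho)|$ is $o(1)$ as well.

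The contributions $(\varpi,Q)$ and $\frac12(\varpi,Q)$ of \eqref{T1} and \eqref{T2} add up to \eqref{cubic}. We estimate it by
\[
\frac32|(\varpi,Q)|\le\frac32\n\varpi_3\n{\nabla u}\n{\nabla u}_6\le\frac{\nu_*}8\n{Au}^2+C\n\varpi_3^2\,\mathcal R .
\]

\medskip\noindent\textbf{Final estimate.}
Integrate \eqref{bal} over $(0,t)$ and use \eqref{data}, \eqref{diss}, \eqref{he} and \eqref{hidden}. For $t\le T$ we obtain
\[
\mathcal R(t)+\frac{\nu_*}4\int_0^t\n{Au}^2ds\le C+C\int_0^t\n\varpi_3^2\,\mathcal R\,ds .
\]
By \eqref{hidden}, Gronwall's Lemma bounds the left-hand side by $C$. Recalling \eqref{equiv} and \eqref{equi}, we conclude that
\begin{equation}\label{final}
\cX(T)\le C_*,
\end{equation}
where $C_*$ depends on $R$ but not on $M$, $\kappa$ or $T$.

\subsection{Global existence}
Fix $M=C_*+R^2+1$. By \eqref{loss},
\[
\n{\nabla\eta}_{L^\infty L^\infty}^2\lesssim\sqrt\varepsilon\,(\varepsilon\kappa)^{-1/2},\qquad\n{\nabla u}_{L^2L^\infty}^2\lesssim\varepsilon^2\kappa .
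\]
Together with \eqref{final}, this shows that, for $\varepsilon_0$ small, \eqref{boot} implies the same inequalities in strict form. They are strict at $T=0$, by \eqref{data} and \eqref{GN}. Their left-hand sides are continuous in $T$. Hence \eqref{boot} holds for every $T<T_{\max}$.

It follows that $\cX$, $\cY$ and $\cK$ are bounded on $[0,T_{\max})$ by constants depending only on $R$. Proposition \ref{local} gives $T_{\max}=\infty$, and the bounds of Theorem \ref{main} follow. The convergence \eqref{conv} is a consequence of Lemma \ref{long}(iii) below.

\subsection{Convergence to equilibrium}\label{ss5}
In this subsection constants may depend on $L$, $M$ and $\kappa$, but not on $T$. Let $\Pi$ be the orthogonal projection of $H_0^1$ onto $V_\sigma$ for the inner product $(\nabla\cdot,\nabla\cdot)$. For $a>0$ set
\[
\cH=\mathcal E+a(u,\Pi\eta),\qquad\cZ^2=\n{\nabla u}^2+\n{\nabla\eta}^2+\n{\nabla\mu}^2 .
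\]

\begin{lemma}\label{long}
After decreasing $\delta_L$ in terms of $L$ alone, there are $a,c,C>0$ such that the following holds under \eqref{hypL} and \eqref{hypM}.
\begin{enumerate}
\item[(i)] On $[0,T]$ we have
\[
\ddt\cH+c\cZ^2\le0,\qquad c(\n u^2+\n{\nabla\eta}^2)\le\cH-\Ec(\phi)\le C(\n u^2+\n{\nabla\eta}^2).
\]
\item[(ii)] Let $W$ be analytic and let $\phi_*$ be a stationary state with $\overline{\phi_*}=\overline{\phi_0}$. Suppose that $\n{\phi-\phi_*}_{C^1}\le b$ and $\cH_*:=\cH-\Ec(\phi_*)\ge0$ on $[t_1,t_2]\subset[0,T]$. Then
\[
\n{\phi(t_2)-\phi(t_1)}_{C^1}\le C'\cH_*(t_1)^{\gamma},
\]
where $C',\gamma>0$ may also depend on $\phi_*$.
\item[(iii)] If $W$ is analytic and \eqref{hypL}, \eqref{hypM} hold for all $T>0$, then \eqref{conv} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The divergence has a bounded right inverse from the mean-free $L^2$-functions to $H_0^1$. Hence
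\[
\n{\nabla(\eta-\Pi\eta)}\le C_\Omega\n{\dv\eta}\le C_\Omega\delta_L\n{\nabla\eta}.
\]
By \eqref{alg}, Korn's inequality and $\lambda(\phi)\ge\kappa$, for $\delta_L$ small,
\[
(\lambda S,\nabla\Pi\eta)+(G\nabla\ell(\phi),\Pi\eta)\ge\frac\kappa2\n{\nabla\eta}^2,\qquad\int_\Omega\lambda G\,dx\ge\frac\kappa4\n{\nabla\eta}^2 .
\]
Since $\partial_t\eta=(I-\nabla\eta)u$, Lemma \ref{high} gives $\n{\nabla\partial_t\eta}\le C\n{\nabla u}$. Testing \eqref{mom} with $\Pi\eta$, we therefore obtain
\[
\ddt(u,\Pi\eta)+\frac\kappa4\n{\nabla\eta}^2\le C(\n{\nabla u}^2+\n{\nabla\mu}^2).
\]
Multiply this by a small $a$ and add it to \eqref{energy}.

(ii) In \eqref{LS} we have $f=\mu-\lambda'(\phi)G$, so that $\n{f-\overline f}\le C\cZ$. The norms $\n u$ and $\n{\nabla\eta}$ are bounded and $2(1-\vartheta)\ge1$. Hence (i) and \eqref{LS} give $\cH_*^{1-\vartheta}\le C\cZ$. Thus $-\ddt\cH_*^\vartheta\ge c\cZ$ as long as $\cH_*>0$. If $\cH_*$ vanishes at some time, then $\cZ=0$ from that time to $t_2$. In both cases
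\[
\n{\phi(t_2)-\phi(t_1)}_\sharp\le\int_{t_1}^{t_2}(\n{\nabla\mu}+\n u)\,dt\le C\cH_*(t_1)^\vartheta .
\]
We conclude by interpolation with the bound on $\phi$ in $W^{2,6}$.

(iii) By (i), $\cZ\in L^2(0,\infty)$. Choose $t_j\to\infty$ with $\cZ(t_j)\to0$, along which the bounds given by $\cK$ hold. Up to a subsequence, $\phi(t_j)\to\phi_\infty$ in $C^1(\overline\Omega)$ and weakly in $W^{2,6}$. Also, $\mu(t_j)$ tends to a constant and $G(t_j)\to0$ in $L^2$. As $\Psi'(\phi(t_j))$ is bounded in $L^6$, we have $|\phi_\infty|<1$ a.e., and $\phi_\infty$ is a stationary state.

Since $\cH(t_j)\to\Ec(\phi_\infty)$, the function $\cH-\Ec(\phi_\infty)$ decreases to zero. Apply (ii) with $\phi_*=\phi_\infty$ and $t_1=t_j$. For large $j$, it shows that $\phi$ cannot leave the ball of radius $b$ after time $t_j$. Letting $j\to\infty$, we get $\phi(t)\to\phi_\infty$ in $C^1(\overline\Omega)$. Now (i) gives $\n u+\n{\nabla\eta}\to0$. Interpolation with the bound on $\cY$ proves \eqref{conv}.
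\end{proof}

The proof of Theorem \ref{main} is complete.\qed

\section{Proof of Theorem \ref{stab}}\label{s6}

Let $\phi_*$ be a stationary state and put $\mathcal E_*=\Ec(\phi_*)$. By fact (b) there is $\sigma_1\in(0,b]$ such that
\[
J=[\min\phi_*-\sigma_1,\max\phi_*+\sigma_1]\subset(-1,1).
\]
Let $\kappa=\min_J\lambda>0$. Fix $R$ and consider data satisfying \eqref{near}. Below, $C$ and $\gamma$ denote positive constants that may depend on $R$, $\lambda$ and $\phi_*$. As in the proof of Lemma \ref{CH}, $\n{\phi_0}_{W^{2,6}}\le C$. By interpolation,
\begin{equation}\label{init}
\n{\nabla u_0}+\n{\eta_0}_{H^2}+\n{\nabla\eta_0}_\infty+\n{\phi_0-\phi_*}_{C^1}\le C\delta^\gamma .
\end{equation}

\subsection{Bounds near a stationary state}\label{ss61}
We claim that there are $L\ge1$ and $\sigma_0\in(0,\sigma_1]$ with the following property. Let $\delta,\sigma\le\sigma_0$ and suppose that $\n{\phi-\phi_*}_{C^1}\le\sigma$ on $[0,T]$, where $T<T_{\max}$. Then \eqref{hypL} and \eqref{hypM} hold with $M=1$, and
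\begin{equation}\label{small}
\cX(T)+\n{\nabla\eta}_{L^\infty L^\infty}^2+\n{\nabla u}_{L^2L^\infty}^2\le C\Theta^\gamma,\qquad\Theta:=\sup_{t\in[0,T]}\big(\cH(0)-\Ec(\phi(t))\big).
\end{equation}

Indeed, as long as $\cX\le1$ and $\n{\nabla\eta}_\infty\le1$, the left-hand side of \eqref{CHhyp} is bounded by $C$, as in Subsection \ref{ss3}. Lemma \ref{CH} then gives $\cK\le C$. This fixes $L$ such that \eqref{hypL} holds.

On any subinterval $[0,T']$ where \eqref{hypM} holds with $M=1$, Lemma \ref{high} gives $\cY\le C$, and Lemma \ref{long}(i) gives
\[
\sup_{[0,T']}(\n u^2+\n{\nabla\eta}^2)+\int_0^{T'}\cZ^2dt\le C\Theta .
\]
Interpolating between these two bounds, we obtain \eqref{small} on $[0,T']$. The function $\Psi$ is Lipschitz on $J$, so that $\Theta\le C(\delta+\sigma)$. If $\sigma_0$ is small, then \eqref{small} makes the inequalities in \eqref{hypM} strict. By \eqref{init} they are also strict at time zero. The claim follows by continuity.

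\subsection{Local minimizers are stable}
Let $\phi_*$ be a local minimizer. We may assume that $\sigma\le\sigma_0$, and that $\Ec\ge\mathcal E_*$ on the $C^1$-ball of radius $\sigma$ around $\phi_*$, among functions with the same mean.

As long as $\phi$ stays in this ball, we have $\cH_*\ge0$ and $\Theta\le\cH_*(0)\le C\delta$. Then \eqref{init}, \eqref{small} and Lemma \ref{long}(ii) give
\[
\n{\nabla u}+\n{\nabla\eta}_\infty+\n{\phi-\phi_*}_{C^1}\le C\delta^\gamma .
\]
If $C\delta^\gamma<\sigma$, the phase field never reaches the boundary of the ball. Hence $\cY$ and $\cK$ stay bounded, and $T_{\max}=\infty$ by Proposition \ref{local}. The function $\phi$ takes values in $J$, and Lemma \ref{long}(iii) gives \eqref{conv}.

\subsection{Stable states are local minimizers}
Suppose that $\phi_*$ is stable but is not a local minimizer. Then there are $f_j\to\phi_*$ in $H^1$ with $|f_j|\le1$, $\overline{f_j}=\overline{\phi_*}$ and $\Ec(f_j)<\mathcal E_*$. We first replace $f_j$ by admissible data.

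Fix $\alpha>\n{W''}_\infty$. Let $\phi_{0,j}$ minimize the strictly convex functional $\Ec(\phi)+\frac\alpha2\n{\phi-f_j}^2$ under the constraints $|\phi|\le1$ and $\overline\phi=\overline{\phi_*}$. Then $\Ec(\phi_{0,j})\le\Ec(f_j)<\mathcal E_*$. By fact (a), there are constants $c_j$ such that
\[
-\Delta\phi_{0,j}+\Psi'(\phi_{0,j})+\alpha(\phi_{0,j}-f_j)=c_j,\qquad\partial_n\phi_{0,j}=0 .
\]
Subtract the equation of $\phi_*$ and test with $\phi_{0,j}-\phi_*$. By monotonicity, $\n{\phi_{0,j}-\phi_*}_{H^1}\le C\n{f_j-\phi_*}\to0$. Testing with $\phi_{0,j}-\overline{\phi_*}$ and using \eqref{MZ} below, we see that $c_j$ is bounded. Thus $[\phi_{0,j}]\le R$ for some $R$ independent of $j$.

By stability, for large $j$ the solution with datum $(0,0,\phi_{0,j})$ is global and satisfies $\n{\phi-\phi_*}_{C^1}\le\sigma_0$ for all times. By Subsection \ref{ss61} and Lemma \ref{long}(iii), it converges to a stationary state $\phi_\infty$ with $\n{\phi_\infty-\phi_*}_{C^1}\le b$. The identity \eqref{energy} gives $\Ec(\phi_\infty)\le\Ec(\phi_{0,j})<\mathcal E_*$. But \eqref{LS} applied to $\phi_\infty$ gives $\Ec(\phi_\infty)=\mathcal E_*$. This contradiction ends the proof.\qed

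\section{Proofs of the results in Section \ref{s4}}\label{s7}

\subsection{Proof of Lemma \ref{leray}}
Let $w\in C^\infty(\overline\Omega;\R^d)$ and write $w=v+\nabla\chi$, with $v=Pw$. Then
\[
\ddt(z,w)=\ddt(Z,v)=(\dot Z,v)+(z,u\cdot\nabla v)+(\nabla r,u\cdot\nabla v).
\]
The field $u\cdot\nabla v-v\cdot\nabla u$ is solenoidal and vanishes on $\partial\Omega$. Hence
\[
(\nabla r,u\cdot\nabla v)=(\nabla r,v\cdot\nabla u)=(\nabla u^T\nabla r,v).
\]
Since $z$ is orthogonal to $\nabla(u\cdot\nabla\chi)$, we also have $(z,u\cdot\nabla v)=(z,u\cdot\nabla w)+(z\cdot\nabla u,\nabla\chi)$. Therefore
\[
\ddt(z,w)-(z,u\cdot\nabla w)=(\dot Z+\nabla u^T\nabla r,Pw)+(z\cdot\nabla u,(I-P)w).
\]
This is the formula for $\dot z$. The formula for $\dot r$ follows from $\nabla\dot r=\dot Z-\dot z+\nabla u^T\nabla r$. Finally, $\int_\Omega\dot r=\ddt\int_\Omega r=0$.\qed

\subsection{Proof of Lemma \ref{CH}}
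Extend $W$ and $\ell$ to compactly supported $C^2$-functions on $\R$ with comparable norms. Let $\Psi_{0,j}\in C^2(\R)$ coincide with $\Psi_0$ for $|s|\le1-1/j$ and be quadratic on each of the two remaining half-lines. Put $\Psi_j=\Psi_{0,j}+W$. We have $\Psi_{0,j}''\ge\theta$, and $|\Psi_{0,j}'|\le|\Psi_0'|$ on $(-1,1)$. Moreover, as in \cite{MZ},
\begin{equation}\label{MZ}
|\Psi_{0,j}'(s)|\le C\,\Psi_{0,j}'(s)(s-\bar s)+C'\qquad\text{for all }s\in\R .
\end{equation}
This holds uniformly in $j$ and for $\bar s$ in a compact subset of $(-1,1)$, and it also holds for $\Psi_0$. To check it, consider separately $|s|\le(1+|\bar s|)/2$ and $|s|>(1+|\bar s|)/2$.

Let $\phi_0^j$ solve
\[
-\Delta\phi_0^j+\Psi_{0,j}'(\phi_0^j)=-\Delta\phi_0+\Psi_0'(\phi_0),\qquad\partial_n\phi_0^j=0 .
\]
By monotonicity, $\n{\phi_0^j-\phi_0}_{H^1}\le C\n{\Psi_{0,j}'(\phi_0)-\Psi_0'(\phi_0)}\to0$. The problem with potential $\Psi_j$ and datum $\phi_0^j$ has Lipschitz nonlinearities. A Galerkin scheme, tested with $\mu$ and $\partial_t\mu$, gives a solution with
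\[
\phi\in L^\infty H^3,\qquad\partial_t\phi\in L^2H^1,\qquad\mu\in L^2H^3,\qquad\partial_t\mu\in L^2(H^1)' .
\]
We now derive bounds depending only on $N$, for $j$ large. The initial energy and $\n{\nabla\mu(0)}$ are bounded by \eqref{CHhyp} and the choice of $\phi_0^j$.

Testing with $\mu$ gives
\[
\ddt\int_\Omega\Big(\frac12|\nabla\phi|^2+\Psi_j(\phi)+\ell(\phi)G\Big)dx+\n{\nabla\mu}^2=(\phi v,\nabla\mu)+(\ell(\phi),\partial_tG).
\]
Since $\n{\phi v}\le C\n\phi_{H^1}\n{\nabla v}$ and the mean of $\phi$ is conserved, Gronwall's Lemma yields
\begin{equation}\label{CH1}
\n\phi_{L^\infty H^1}+\n{\nabla\mu}_{L^2L^2}\le C .
\end{equation}
Test the equation for $\mu$ with $\phi-\overline\phi$ and use \eqref{MZ}. This gives $|\overline\mu|\le C(1+\n{\nabla\mu})$. Then test it with $|\Psi_{0,j}'(\phi)|^4\Psi_{0,j}'(\phi)$ and use elliptic regularity. Writing $p=\Psi_j'(\phi)+\ell'(\phi)G$, we obtain
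\begin{equation}\label{CH2}
\n\mu_{H^1}+\n p_6+\n\phi_{W^{2,6}}\le C(1+\n{\nabla\mu}).
\end{equation}

Next, following \cite{AGG}, we compute
\begin{align*}
-\frac12\ddt\n{\nabla\mu}^2&=\langle\partial_t\mu,\dot\phi\rangle=(\nabla\partial_t\phi,\nabla\dot\phi)+(\partial_tp,\dot\phi)\\
&=\n{\nabla\dot\phi}^2-(\nabla(v\cdot\nabla\phi),\nabla\dot\phi)+(p,v\cdot\nabla\dot\phi)+\big((\Psi_j''(\phi)+\ell''(\phi)G)\dot\phi+\ell'(\phi)\dot G,\dot\phi\big).
\end{align*}
We have $\Psi_j''+\ell''G\ge-C$ and $\n{\dot\phi}^2=-(\nabla\mu,\nabla\dot\phi)$. Moreover, $\dot\phi$ has zero mean and, by \eqref{CH2},
\[
\n{\nabla(v\cdot\nabla\phi)}+\n{pv}\le C\n{\nabla v}(1+\n{\nabla\mu}).
\]
Hence
\[
\ddt\n{\nabla\mu}^2+\n{\nabla\dot\phi}^2\le C\n{\nabla v}^2\n{\nabla\mu}^2+C\big(\n{\nabla\mu}^2+\n{\nabla v}^2+\n{\ell'(\phi)\dot G}_{6/5}^2\big).
\]
By \eqref{CHhyp}, \eqref{CH1} and Gronwall's Lemma, $\nabla\mu$ is bounded in $L^\infty L^2$ and $\nabla\dot\phi$ is bounded in $L^2L^2$, independently of $T$. Now \eqref{CH2}, $\partial_t\phi=\dot\phi-v\cdot\nabla\phi$ and $\n{\nabla\mu}_{H^2}\le C\n{\nabla\dot\phi}$ give $\cK(T)\le C(N)$.

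Along a subsequence, the approximate solutions converge uniformly. Since $\Psi_{0,j}'(\phi)$ is bounded in $L^\infty L^6$, Fatou's Lemma shows that the limit satisfies $|\phi|<1$ a.e. We can thus pass to the limit and obtain a solution with the stated bound.

Finally, let $\phi_1,\phi_2$ correspond to $(v_1,G_1),(v_2,G_2)$ and to the same datum. Test the difference of the equations with $\mathcal N(\phi_1-\phi_2)$. Using the monotonicity of $\Psi_0'$ and $\n f^2\le\n f_\sharp\n{\nabla f}$, we get
\begin{equation}\label{CHdiff}
\n{\phi_1-\phi_2}_{L^2H^1}^2\le Ce^{CT}\big(\n{v_1-v_2}_{L^2L^2}^2+\n{G_1-G_2}_{L^2L^2}^2\big).
\end{equation}
Here $C$ depends on $\ell$ and on the sup norms of $v_i$ and $G_i$. Uniqueness follows.\qed

\subsection{Proof of Proposition \ref{local}}
Let $C_0$ denote constants depending only on the coefficients and on an upper bound for $\n{u_0}_{H^2}+\n{\eta_0}_{W^{2,6}}+[\phi_0]$. Let $\mathcal B$ be the set of $v$ such that $v(0)=u_0$ and
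\[
\n v_{L^\infty H^2}+\n v_{L^2W^{2,6}}+\n{\partial_tv}_{L^\infty H_\sigma}+\n{\partial_tv}_{L^2V_\sigma}\le N .
\]
It is complete for the distance given by $\n v_X=\n v_{L^\infty L^2}+\n{\nabla v}_{L^2L^2}$. For $N$ large it contains the solution of the homogeneous Stokes problem with datum $u_0$. We choose $N$ below, and we take $T\le1$ small in terms of $N$ and $C_0$. Since $\n{v-u_0}_{L^\infty H^1}\le\sqrt TN$, the inequality \eqref{GN} gives
\[
\n v_{L^\infty L^\infty}+\n{\nabla v}_{L^\infty L^3}+\n v_{L^1W^{2,6}}\le C_0\qquad\text{for }v\in\mathcal B .
\]

Given $v\in\mathcal B$, solve $\partial_t\eta+v\cdot\nabla\eta=v$, $\eta(0)=\eta_0$, along the characteristics. The constraints on $\eta$ are preserved. By \eqref{kin1} and \eqref{kin3}, $\eta\in C([0,T];W^{2,6})$ and
\[
\n\eta_{L^\infty W^{2,6}}+\n{\partial_tS}_{L^\infty L^2}\le C_0 .
\]
Lemma \ref{CH}, with $\ell=\lambda$, then gives $\phi$ with $\cK(T)\le C_0$. By interpolation, $\n{\phi-\phi_0}_{L^\infty C^1}\le C_0T^\gamma$ for some $\gamma\in(0,\frac12]$.

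Define $u=\mathcal Tv$ as the solenoidal solution of
\begin{gather*}
\partial_tu-\dv(\nu(\phi_0)Du)+\nabla\pi=g,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,\\
g=\dv\big((\nu(\phi)-\nu(\phi_0))Dv-v\otimes v+\lambda(\phi)S-\nabla\phi\otimes\nabla\phi\big)-\beta(\phi)v .
\end{gather*}
The above bounds, together with $\n{\partial_t\phi\,Dv}\le\n{\partial_t\phi}_6\n{\nabla v}_3$, give
\[
\n{g(0)}+\n g_{L^\infty L^2}+\n g_{L^2L^6}+\n{\partial_tg}_{L^2H^{-1}}\le C_0(1+T^\gamma N)\le2C_0 .
\]
The operator in the equation for $u$ is autonomous and coercive, and $\n{\partial_tu(0)}\le C_0$. The energy estimate for $\partial_tu$ therefore bounds it by $C_0$ in $L^\infty H_\sigma\cap L^2V_\sigma$. By \eqref{catnu}, $u$ is bounded by $C_0$ in $L^\infty H^2\cap L^2W^{2,6}$. Hence $\mathcal T$ maps $\mathcal B$ into itself if $N$ is large in terms of $C_0$.

Now let $v_1,v_2\in\mathcal B$. We have
\[
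(\partial_t+v_1\cdot\nabla)(\eta_1-\eta_2)=(I-\nabla\eta_2)(v_1-v_2).
\]
The $H^1$ estimate for this equation and \eqref{CHdiff} give
\[
\n{\eta_1-\eta_2}_{L^\infty H^1}+\n{\phi_1-\phi_2}_{L^2H^1}\le C_0\sqrt T\n{v_1-v_2}_X .
\]
Using also $\n{(\nu(\phi_1)-\nu(\phi_2))Dv_2}\le C_0\n{\phi_1-\phi_2}_6$, we deduce
\[
\n{\mathcal Tv_1-\mathcal Tv_2}_X\le C_0\n{g_1-g_2}_{L^2H^{-1}}\le C_0T^\gamma\n{v_1-v_2}_X .
\]
Thus $\mathcal T$ is a contraction for small $T$, and its fixed point gives a strong solution.

On a short interval, any two strong solutions are fixed points of $\mathcal T$ in $\mathcal B$ for some large $N$. Hence they coincide there. By weak continuity and Fatou's Lemma, a strong solution is an admissible datum at every time, with norms controlled by those in \eqref{class}. This gives uniqueness on the whole interval. Finally, the existence time depends only on $C_0$, the mean of $\phi$ is conserved, and $-\Delta\phi+\Psi'(\phi)=\mu-\lambda'(\phi)G$. The continuation criterion follows.\qed

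\end{document}
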